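\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{corollary}{\bf Corollary}
\newtheorem{definition}{\bf Definition}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newenvironment{proof}[1][Proof.]{\medskip\noindent\textbf{#1} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks

\begin{document}
\title{Cost curvature and optimal prizes in all-pay contests with strong loss aversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Ryvkin and Wu (2026) identify a prize schedule that maximizes worst-case effort in all-pay contests with loss-averse agents. We determine when it maximizes effort for a given convex cost function under strong loss aversion. It does so for all contest sizes and budgets if and only if the square root of the cost function is concave. It does so for all convex costs and degrees of loss aversion if and only if there are at most four agents. When the square root of cost is convex, we solve the design problem to first order in large contests. The solution adds a small bonus for the winner and, for sufficiently elastic costs, has full participation and a zero bottom prize.
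\end{abstract}

\section{Introduction}

Many firms reward employees by rank while leaving them free to stay out of the competition. An employee who dislikes falling short of her expectations may regard a long shot at a prize as worse than no chance at all. Prizes then determine who competes as well as how hard they work. Can the manager find the best prizes without knowing the shape of effort costs?

For moderate loss aversion, \citet{RW26}, henceforth RW, show that she can: one schedule is optimal for every convex cost. For strong loss aversion, they find a ``punish-the-bottom'' schedule ${\bf v}^*$ with a positive last prize and equal prizes elsewhere. They prove that it is optimal for linear costs, and deduce that it is max-min optimal over a set of costs in which a linear cost is the worst case. This leaves open whether ${\bf v}^*$ is optimal for any given nonlinear cost, even a quadratic one.

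The natural conjecture is that ${\bf v}^*$ is optimal for every convex cost $c$. We show that this is false, and find the exact boundary in two directions. First, ${\bf v}^*$ is optimal for all contest sizes and budgets if and only if $\sqrt c$ is concave. For $c(e)=e^\gamma$, this means $\gamma\le2$. Second, ${\bf v}^*$ is optimal for all convex costs and all degrees of loss aversion if and only if there are at most four agents. In both cases it is the unique optimum. We also find the sharp first-order loss from using ${\bf v}^*$ in large contests, and the design that should replace it when $\sqrt c$ is convex.

The quadratic threshold has a simple source. Under ${\bf v}^*$, an entrant's cost expenditure is the square of an affine function of her probability of avoiding last place. If agents pool at a common effort, tie-breaking averages this probability. Averaging leaves expected effort unchanged when cost is quadratic, and raises it when cost is more curved. Pooling normally unravels, because agents gain by breaking the tie. A bonus for the winner can prevent this: breaking the tie then creates a long shot at the bonus, which a strongly loss-averse agent dislikes. In a large contest, a very small bonus suffices.

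\paragraph{Related literature}
With standard preferences, the case for equal prizes for all but the last agent goes back to \citet{GH88}. \citet{FNS20} show that prize inequality discourages effort under convex costs. \citet{GHS26} obtain schedules with a separate top prize, equal middle prizes and a zero last prize when the designer has more general objectives. Our three-level schedules have a similar shape, but their purpose is to sustain ties.

Prize design with the expectation-based loss aversion of \citet{KR07} is studied by \citet{FWZ21} for nested Tullock contests, by \citet{M22} for all-pay contests with private abilities, and by \citet{RW24} for noisy tournaments. The closest paper is RW. We take from it the model, the schedule ${\bf v}^*$ and its equilibrium, the passage from effort to expenditure, and the recursion used to compare adjacent ranks. RW also use Jensen's inequality to show that pooling lowers expected \emph{expenditure}, and use the increasing concave order under moderate loss aversion. To control expected \emph{effort}, we bound expenditure by a function whose square root is convex in the rank probabilities.

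\bigskip

Section \ref{sec:model} describes the model and Section \ref{sec:main} states the results. Sections \ref{sec:sub}--\ref{sec:pool} derive them from a series of lemmas, and Section \ref{sec:conc} concludes. Proofs not given in the text are in Appendix \ref{app}.

\section{The model}
\label{sec:model}

We use the model of RW, with the budget made explicit. Each of $n\ge2$ agents simultaneously either stays out, for utility zero, or enters with effort $e\ge0$. The cost function $c$ is continuous, strictly increasing and convex, and $c(0)=0$. We call $x=c(e)$ \emph{expenditure} and write $q=c^{-1}$. Prizes $v_1\ge\dots\ge v_n\ge0$ are not all equal and sum to $B>0$. Entrants are ranked by effort, ties are broken uniformly at random, and rank $r$ receives $v_r$.

Let $d_r=v_r-v_{r+1}$. Sums over $r$ run from $1$ to $n-1$. An entrant who spends $x$ and attains rank $r$ or better with probability $P_r$ has utility
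\[
v_n+\sum_r d_r\psi(P_r)-x,\qquad \psi(P)=P-\theta P(1-P),
\]
where $\theta$ measures loss aversion. RW (Appendix B) show that $(\frac B{n-1},\dots,\frac B{n-1},0)$ is optimal for every convex cost if $\theta\le1$. \emph{We assume $\theta>1$ throughout.} Define
\[
p=\frac{\theta-1}{2\theta},\quad m=\frac{(\theta-1)^2}{4\theta},\quad \beta=\frac{1+\theta}2,\quad s^*=1-p,\quad \tau(s)=2\beta s-\theta s^2 .
\]
Then $\psi(P)=\theta(P-p)^2-m=1-\tau(1-P)$. The maximum of $\tau(\cdot)$ is
\[
\tau^*=\tau(s^*)=1+m=\beta^2/\theta=\beta s^*<\beta .
\]

An agent who beats each opponent independently with probability $z$ has $P_r=\Phi_r(z)$, where $\Phi_r(z)=\Pr[{\rm Binomial}(n-1,z)\ge n-r]$. In particular, $\Phi_1(z)=z^{n-1}$ and $\Phi_{n-1}(z)=1-(1-z)^{n-1}$. As in RW,
\begin{equation}
\label{eq:rec}
\int_0^1\Phi_r=\frac rn,\qquad \Phi_{r+1}(z)=\Phi_r(z)+\frac{1-z}r\Phi_r'(z).
\end{equation}
Let $\bar\Phi_r(a,b)$ be the average of $\Phi_r$ over $[a,b]$, with $\bar\Phi_r(a,a)=\Phi_r(a)$, and let
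\[
H(z)=v_n+\sum_rd_r\psi(\Phi_r(z)),\qquad \bar H(a,b)=v_n+\sum_rd_r\psi(\bar\Phi_r(a,b)).
\]
Let $F(y)$ be the probability that an opponent stays out or spends at most $y$, with $F(0-)$ the probability of staying out. Spending $y$ yields utility $\bar H(F(y-),F(y))-y$.

\begin{definition}
An \emph{equilibrium} is a common mixed strategy such that, for some $\bar u$, almost every action it prescribes yields $\bar u$ and no action yields more.
\end{definition}

Since utility is continuous away from atoms, this is the symmetric mixed equilibrium of RW. Let $X$ be an agent's equilibrium expenditure, with $X=0$ if she stays out. As in RW, the principal chooses among schedules that have an equilibrium, and values a schedule at $V({\bf v};c)$, the supremum of $\E[q(X)]$ over its equilibria. A schedule is \emph{optimal} if it attains $V_n(c)=\sup_{\bf v}V({\bf v};c)$.

\section{Optimal prizes: main results}
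\label{sec:main}

The schedule ${\bf v}^*$ of RW is
\[
v_1^*=\dots=v_{n-1}^*=\frac{B(1+m)}{n-1+nm},\qquad v_n^*=\frac{Bm}{n-1+nm}.
\]
It has an equilibrium with entry probability $\mu^*=(s^*)^{1/(n-1)}$ (RW, Section 5.1). We write $z^*=1-\mu^*$. Expenditure $X^*$ in this equilibrium has quantile function
\[
x^*(z)=v_1^*\left[1-\frac{(1-z)^{n-1}}{s^*}\right]_+^2,\qquad [y]_+=\max\{y,0\}.
\]
We show below that $V({\bf v}^*;c)=\E[q(X^*)]$ for every convex $c$.

\begin{theorem}[Cost curvature]
\label{thm:cost}
Fix $\theta>1$ and a convex cost $c$.
\begin{itemize}
\item[(i)] If $\sqrt c$ is concave, then ${\bf v}^*$ is the unique optimal schedule for every $n\ge2$ and $B>0$.
\item[(ii)] If $\sqrt c$ is not concave, there is $\omega>0$ such that, with $B=n\omega$, ${\bf v}^*$ is suboptimal for all sufficiently large $n$.
\end{itemize}
\end{theorem}

For $c(e)=e^\gamma$, the budget only rescales the problem. Thus, for any budget, ${\bf v}^*$ is optimal for all $n$ exactly when $\gamma\le2$. The next result allows arbitrary convex costs.

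\begin{theorem}[Contest size]
\label{thm:size}
Fix $\theta>1$ and $B>0$.
\begin{itemize}
\item[(i)] If $n\le4$, then ${\bf v}^*$ is the unique optimal schedule for every convex cost.
\item[(ii)] If $n\ge5$ and $\theta\ge2$, or if $n\ge9$, then ${\bf v}^*$ is suboptimal for $c(e)=e^\gamma$ with $\gamma$ sufficiently large.
\item[(iii)] Let $\Gamma_n$ be the infimum of $V({\bf v}^*;c)/V_n(c)$ over convex costs. Then
\[
\Gamma_n\ge\frac{2(n-1)^2}{n(2n-1)}\,\mu^*\qquad\text{and}\qquad \lim_{n\to\infty}n(1-\Gamma_n)=\frac32+\ln\frac{2\theta}{1+\theta}.
\]
\end{itemize}
\end{theorem}

The two positive results extend the robustness theorem of RW to general ambiguity sets.

\begin{corollary}[Robust design]
Let $\mathcal C$ be a set of convex costs on which $\E[c^{-1}(X^*)]$ is minimized at $c_0$. If $\sqrt{c_0}$ is concave or $n\le4$, then ${\bf v}^*$ is the unique maximizer of $\inf_{c\in\mathcal C}V({\bf v};c)$.
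\end{corollary}

Indeed, any ${\bf v}\ne{\bf v}^*$ has $\inf_{\mathcal C}V({\bf v};c)\le V({\bf v};c_0)<V({\bf v}^*;c_0)=\inf_{\mathcal C}V({\bf v}^*;c)$. RW take $B=1$ and the set defined by $\int_0^1q\ge A$, for which they show that $c_0$ can be taken linear. Their max-min result is this special case, to which the corollary adds uniqueness.

Our last theorem describes what replaces ${\bf v}^*$ beyond the quadratic threshold.

\begin{theorem}[Large contests with strongly curved costs]
\label{thm:large}
Suppose that $\sqrt c$ is convex, $B=n\omega$, and $q$ is differentiable at $\omega$. Let $\gamma=q(\omega)/[\omega q'(\omega)]\ge2$ be the elasticity of cost at effort $q(\omega)$. As $n\to\infty$,
\[
\frac{V_n(c)}{q(\omega)}=1+\frac1n\max_{s\in[s^*,1]}\left\{\ln s-\frac{f(s)}\gamma\right\}+o\!\left(\frac1n\right),\qquad f(s)=\frac{2\beta s-1}{\tau(s)}.
\]
The maximizer $\hat s$ is unique. It rises strictly from $s^*$ to $1$ as $\gamma$ rises from $2$ to $1+\theta^2$, and equals $1$ thereafter. The value is attained up to $o(1/n)$ by schedules with
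\[
v_1>v_2=\dots=v_{n-1}>v_n,\qquad v_1-v_2=O(1/n),\qquad v_n\to\omega\left(1-\frac1{\tau(\hat s)}\right),
\]
in equilibria with entry probability $\hat s^{1/(n-1)}$. If $\gamma\ge1+\theta^2$, these have $v_n=0$ and full entry.
\end{theorem}

\section{Costs between linear and quadratic}
\label{sec:sub}

Fix an equilibrium. Let $x(\cdot)$ be the quantile function of $X$ and $z_0=\Pr[X=0]$. A \emph{pool} is the quantile interval $[a,b]$ of an atom at a strictly positive expenditure. Set $P_r(z)=\bar\Phi_r(a,b)$ inside a pool $[a,b]$, and $P_r(z)=\Phi_r(z)$ at all other $z\in[0,1]$.

\begin{lemma}[Equilibrium conditions]
\label{lem:eq}
(a) We have $\bar u\ge\max\{0,H(z_0)\}$, and $x(z)=v_n-\bar u+\sum_rd_r\psi(P_r(z))$ for almost every $z>z_0$.

(b) Every pool $[a,b]$ has a local maximum of $H$ in its interior and satisfies
\begin{equation}
\label{eq:pool}
\bar H(a,b)\ge\max\{H(a),H(b)\}.
\end{equation}

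(c) If there is a pool, then \eqref{eq:pool} holds for some $0\le a<b<1$ with $H'(b)=0$.
\end{lemma}

We next bound expenditure by a sum of squares of convex functions. For $\tau\in[1,\tau^*]$, let
\[
Q_\tau(P)=\frac{[\tau-\beta(1-P)]_+^2}{\tau},\qquad G_{r,\tau}(z)=\frac{B\,Q_\tau(\Phi_r(z))}{r+n(\tau-1)}.
\]
The function $Q_\tau$ has the same value and slope at $P=1$ as $\psi+\tau-1$. Note that $G_{n-1,\tau^*}=x^*$.

\begin{lemma}[An upper bound on expenditure]
\label{lem:env}
There are numbers $t_r$ with $0\le t_r\le[-\psi(\Phi_r(z_0))]_+\le m$ such that the shares $\alpha_r=d_r(r+nt_r)/B$ sum to at most one and, with $\tau_r=1+t_r$, for almost every $z>z_0$,
\[
x(z)\le\sum_rd_r[\psi(P_r(z))+t_r]\qquad\text{and}\qquad \psi(P_r(z))+t_r\le Q_{\tau_r}(P_r(z)).
\]
\end{lemma}

\begin{lemma}[Each term is dominated by $x^*$]
\label{lem:dom}
For all $r<n$, $\tau\in[1,\tau^*]$ and $y\in[0,1]$, we have $\int_0^yG_{r,\tau}\le\int_0^yx^*$. At $y=1$ the inequality is strict unless $(r,\tau)=(n-1,\tau^*)$.
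\end{lemma}

\begin{proposition}
\label{prop:main}
If the equilibrium has no pool, or if $\sqrt c$ is concave, then $\E[q(X)]\le\E[q(X^*)]$. For a fixed ${\bf v}\ne{\bf v}^*$, the difference is bounded away from zero across such equilibria.
\end{proposition}

\begin{proof}
Let $G=\sum_r\alpha_rG_{r,\tau_r}=\sum_rd_rQ_{\tau_r}(\Phi_r)$. We first show that $\E[q(X)]\le\int_0^1q(G)$. Outside pools, $x\le G$ by Lemma \ref{lem:env}. Suppose that $\sqrt c$ is concave, so that its inverse $g(y)=q(y^2)$ is increasing and convex. The function $[\sum_rd_rQ_{\tau_r}(P_r)]^{1/2}$ is the Euclidean norm of a vector of nonnegative convex functions, so it is convex in $(P_1,\dots,P_{n-1})$. Composing with $g$ shows that $q(\sum_rd_rQ_{\tau_r}(P_r))$ is convex. Lemma \ref{lem:env} and Jensen's inequality then give $\int_a^bq(x)\le\int_a^bq(G)$ on each pool.

If two bounded nondecreasing functions satisfy $\int_0^yG\le\int_0^yx^*$ for all $y$, then $\int_0^1\phi(G)\le\int_0^1\phi(x^*)$ for every continuous, nondecreasing, concave $\phi$ \citep[Section 4.A]{SS07}. Lemma \ref{lem:dom} supplies the hypothesis. Both functions take values in $[0,B]$, so we may take $\phi(x)=q(x)-\delta x$, where $\delta>0$ is the right derivative of $q$ at $B$. Hence
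\[
\E[q(X^*)]-\E[q(X)]\ge\delta\int_0^1(x^*-G)\ge0 .
\]
By Lemma \ref{lem:dom}, the integral vanishes only if $\alpha_{n-1}=1$ and $t_{n-1}=m$, which forces ${\bf v}={\bf v}^*$. For fixed ${\bf v}$, it is a continuous function on the compact set of $(t_r)\in[0,m]^{n-1}$ with $\sum_r\alpha_r\le1$. This gives the uniform gap.
\end{proof}

Proposition \ref{prop:main} proves Theorem \ref{thm:cost}(i). It also covers all schedules with two prize levels, since for them $H$ has no interior local maximum and there are no pools. Thus $V({\bf v}^*;c)=\E[q(X^*)]$ for every convex $c$, and any schedule that beats ${\bf v}^*$ has at least three levels.

\section{Small contests}
\label{sec:small}

By Lemma \ref{lem:eq}, a pool requires $H$ to rise and then fall. The fall must also be deep enough to offset the extra risk created by tie-breaking. With few agents, this cannot happen.

\begin{lemma}[No pooling in small contests]
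\label{lem:small}
If $n\le4$, no equilibrium under any schedule has a pool.
\end{lemma}

Together with Proposition \ref{prop:main}, this proves Theorem \ref{thm:size}(i).

\section{A bonus for the winner}
\label{sec:pool}

\subsection{Pooling equilibria}

Let $n\ge3$ and $b=p^{1/(n-1)}$, so that $\Phi_1(b)=p$. Given $0\le z_0\le a<b$, define
\begin{equation}
\label{eq:eps}
\varepsilon=\frac{\psi(\Phi_{n-1}(b))-\psi(\bar\Phi_{n-1}(a,b))}{\psi(\bar\Phi_1(a,b))-\psi(p)},\qquad t=-\psi(\Phi_{n-1}(z_0))-\varepsilon\psi(\Phi_1(z_0)).
\end{equation}
Consider the schedule with $d_{n-1}=d$, $d_1=\varepsilon d$, $v_n=td$ and all other differences zero, where $d=B/(n-1+\varepsilon+nt)$. By construction, $H(z_0)=0$ and $\bar H(a,b)=H(b)$.

\begin{lemma}[Sustaining a pool]
\label{lem:con}
Suppose that $\varepsilon>0$, $t\ge0$, $H(a)<H(b)$, and $H$ is strictly increasing on $[z_0,a]$. Then there is an equilibrium in which agents stay out with probability $z_0$, $x(z)=H(b)$ on $(a,b)$, and $x(z)=H(z)$ on $(z_0,a)\cup(b,1)$.
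\end{lemma}

With five or more agents, such a pool can raise participation.

\begin{lemma}[Higher participation]
\label{lem:five}
If $n\ge5$ and $\theta\ge2$, or if $n\ge9$, some schedule has an equilibrium with $\Pr[X>0]>\mu^*$.
\end{lemma}

Since $\E[X^{1/\gamma}]\to\Pr[X>0]$ as $\gamma\to\infty$, Theorem \ref{thm:size}(ii) follows.

\subsection{Large contests}

Let $B=n\omega$. Replacing $q(x)$ by $q(\omega x)$, we may take $\omega=1$. If $q$ is differentiable at $1$, define
\[
L(s_0,s_1)=q(1)\ln s_0+\int_{s_1}^{s_0}\left[q\!\left(1-\frac{\tau(s)}{\tau(s_0)}\right)-q(1)\right]\frac{\dd s}s+q'(1)\frac{1-2\beta s_1}{\tau(s_0)}.
\]

\begin{lemma}[Effort in large contests]
\label{lem:lim}
Let $B=n\to\infty$, and let $q$ be differentiable at $1$.

(a) $n(\E[q(X^*)]-q(1))\to L(s^*,0)$.

(b) Fix either $s_0=s_1\in[s^*,1]$, or $0<s_1<s_0<s^*$ with $\tau(s_0)>1$. Define $z_0$ and $a$ by $(1-z_0)^{n-1}=s_0$ and $(1-a)^{n-1}=s_1$. Then Lemma \ref{lem:con} applies for large $n$, with $\varepsilon=O(1/n)$, $v_n\to1-1/\tau(s_0)$, and $n(\E[q(X)]-q(1))\to L(s_0,s_1)$.
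\end{lemma}

Suppose we keep the lower part of $X^*$ and pool the rest. Substitute $s=ws^*$, use $1-\tau(ws^*)/\tau^*=(1-w)^2$, and undo the normalization of $\omega$. With $g(y)=q(y^2)$ and $Y=\sqrt\omega$, the gain is
\begin{equation}
\label{eq:gain}
L(s^*,\bar ws^*)-L(s^*,0)=\int_0^{\bar w}\big[g(Y)-g(Y-wY)-wYg'(Y)\big]\frac{\dd w}w .
\end{equation}

\begin{lemma}
\label{lem:gain}
If $\sqrt c$ is not concave, then \eqref{eq:gain} is strictly positive for some $\bar w\in(0,1)$ and some $Y>0$ at which $g$ is differentiable.
\end{lemma}

By continuity, $L(s_0,\bar ws^*)>L(s^*,0)$ for $s_0$ slightly below $s^*$. Lemma \ref{lem:lim} then proves Theorem \ref{thm:cost}(ii).

For Theorem \ref{thm:large} we need a bound for quadratic costs that accounts for participation above $\mu^*$.

\begin{lemma}[The cost of higher participation]
\label{lem:upper}
Let $B=n\to\infty$. Uniformly over schedules and equilibria, with $s=\max\{(1-z_0)^{n-1},s^*\}$,
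\[
n\big(\E[\sqrt X]-1\big)\le\ln s-\tfrac12f(s)+o(1).
\]
\end{lemma}

We now prove Theorem \ref{thm:large}, with $\omega=1$. If $\sqrt c$ is convex, then $g$ is concave. Hence $q(x)\le q(1)+2q'(1)(\sqrt x-1)$ and $q(1)\ge2q'(1)$. Applying the first inequality on $\{X>0\}$ gives
\[
n(\E[q(X)]-q(1))\le-nz_0[q(1)-2q'(1)]+2q'(1)\,n\big(\E[\sqrt X]-1\big).
\]
Since $nz_0\ge-\ln s-o(1)$, Lemma \ref{lem:upper} bounds this by $q(1)\ln s-q'(1)f(s)+o(1)=L(s,s)+o(1)$. Lemma \ref{lem:lim}(b) attains $L(s,s)$ for each $s\in[s^*,1]$, which gives the expansion and the schedules.

To locate $\hat s$, put $j=\theta/(4\beta^2)<\frac14$ and $y=\theta s/(2\beta)\in[\frac12,\frac\theta{1+\theta}]$. Then
\[
f(s)=\frac{1-j}{1-y}-\frac jy,\qquad sf'(s)=\frac jy+\frac{(1-j)y}{(1-y)^2}.
\]
The last expression is strictly increasing in $y$ on this range. It equals $2$ at $s=s^*$ and $1+\theta^2$ at $s=1$. The derivative of $\ln s-f(s)/\gamma$ has the sign of $\gamma-sf'(s)$, which completes the proof.

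The full-entry pool also gives the sharp constant in Theorem \ref{thm:size}(iii), as shown at the end of the appendix.

\section{Conclusions}
\label{sec:conc}

Under strong loss aversion, the punish-the-bottom schedule of RW is the unique optimum for every cost between linear and quadratic, and for every convex cost when there are at most four agents. Neither boundary can be moved. Beyond them, a principal can gain by using a bonus for the winner to make agents pool. In large contests with sufficiently elastic costs, full participation and a zero bottom prize are optimal to first order.

We have not found the exact optimum for a fixed $n\ge5$ when $\sqrt c$ is not concave, or the first-order optimum when $\sqrt c$ is neither concave nor convex. Theorem \ref{thm:size} also leaves undecided the pairs with $5\le n\le8$ and $1<\theta<2$. Finally, our results share the assumption of RW that the principal can select among symmetric equilibria.

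\begin{thebibliography}{99}
\bibitem[Fang et al.(2020)]{FNS20} Fang, D., T. Noe, and P. Strack (2020). Turning up the heat: The discouraging effect of competition in contests. \emph{Journal of Political Economy} 128, 1940--1975.
\bibitem[Fu et al.(2021)]{FWZ21} Fu, Q., X. Wang, and Y. Zhu (2021). Multi-prize contests with expectation-based loss-averse players. \emph{Economics Letters} 205.
\bibitem[Glazer and Hassin(1988)]{GH88} Glazer, A., and R. Hassin (1988). Optimal contests. \emph{Economic Inquiry} 26, 133--143.
\bibitem[Golrezaei et al.(2026)]{GHS26} Golrezaei, N., M. Hajiaghayi, and S. Shin (2026). Optimal contest beyond convexity. arXiv:2604.04844.
\bibitem[K\H{o}szegi and Rabin(2007)]{KR07} K\H{o}szegi, B., and M. Rabin (2007). Reference-dependent risk attitudes. \emph{American Economic Review} 97, 1047--1073.
\bibitem[Mermer(2022)]{M22} Mermer, A. G. (2022). Over-workers and drop-outs in competitions: Contests with expectation-based loss-averse agents. Working paper, University of Amsterdam.
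\bibitem[Ryvkin and Wu(2024)]{RW24} Ryvkin, D., and Q. Wu (2024). The psychology of prizes: Loss aversion and optimal tournament rewards. arXiv:2411.01068.
\bibitem[Ryvkin and Wu(2026)]{RW26} Ryvkin, D., and Q. Wu (2026). Robust prizes in all-pay contests with loss aversion. arXiv:2611.07419.
\bibitem[Shaked and Shanthikumar(2007)]{SS07} Shaked, M., and J. G. Shanthikumar (2007). \emph{Stochastic Orders}. Springer.
\end{thebibliography}

\appendix
\section{Proofs}
\label{app}

\begin{proof}[Proof of Lemma \ref{lem:eq}.]
Staying out gives $\bar u\ge0$, and the formula for $x(z)$ is the indifference condition. Approaching $y$ from above and below through non-atoms gives $H(F(y))-y\le\bar u$ for $y\ge0$, and $H(F(y-))-y\le\bar u$ for $y>0$. Taking $y=0$ completes (a). Taking $y$ to be a positive atom gives \eqref{eq:pool}. By strict convexity of $\psi$, the average of $H$ over $[a,b]$ exceeds $\bar H(a,b)$. The maximum of $H$ on a pool is therefore interior, which proves (b).

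Since $H$ is a nonconstant polynomial, there are finitely many pools. Let $[a,b]$ be the highest. Then $b<1$, because $\bar H(a,1)<H(1)$. On $(b,1)$ we have $x=H-\bar u$ almost everywhere, so $H'(b)\ge0$. Let $b'$ be the largest zero of $H'$ in $(a,b]$, which exists by (b). On $[b',b]$ we have $H\le H(b)\le\bar H(a,b)$. By convexity,
\[
(b-a)\bar H(a,b)\le(b'-a)\bar H(a,b')+\int_{b'}^bH .
\]
Hence $\bar H(a,b')\ge\bar H(a,b)\ge\max\{H(a),H(b')\}$, which proves (c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:env}.]
Since $H(z_0)\le\bar u$, we have $[v_n-\bar u]_+\le\sum_rd_r[-\psi(\Phi_r(z_0))]_+$. Choose $t_r$ in the stated ranges with $\sum_rd_rt_r=[v_n-\bar u]_+\le v_n$. The budget constraint $\sum_rrd_r+nv_n=B$ gives $\sum_r\alpha_r\le1$, and Lemma \ref{lem:eq}(a) gives the first inequality.

For the second, let $P=P_r(z)\ge\Phi_r(z_0)$ and $\hat P=1-\tau_r/\beta>0$. If $P\ge\hat P$, then $\theta\le\beta^2/\tau_r$ gives
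\[
\psi(P)+t_r=\tau_r-2\beta(1-P)+\theta(1-P)^2\le Q_{\tau_r}(P).
\]
The same calculation gives $\psi(\hat P)+t_r\le0$. Now let $P<\hat P$. The convex function $\psi+t_r$ is also nonpositive at a point weakly below $P$, namely $\Phi_r(z_0)$ if $t_r>0$, and $0$ if $t_r=0$. It is therefore nonpositive at $P$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dom}.]
Let $Q\ge0$ be convex and continuously differentiable, with $Q(0)=0$. For $r\le n-2$, \eqref{eq:rec} gives $Q(\Phi_{r+1})\ge Q(\Phi_r)+\frac{1-z}r[Q(\Phi_r)]'$. Integrating by parts and dropping the nonnegative boundary term,
\begin{equation}
\label{eq:rank}
\int_0^yQ(\Phi_{r+1})\ge\frac{r+1}r\int_0^yQ(\Phi_r).
\end{equation}
Take $Q=Q_\tau$. Since $\frac{r+1}r\ge\frac{r+1+n(\tau-1)}{r+n(\tau-1)}$, we obtain $\int_0^yG_{r,\tau}\le\int_0^yG_{r+1,\tau}$. This is strict at $y=1$, because $Q_\tau$ is strictly convex near $1$.

It remains to vary $\tau$ at $r=n-1$. The substitution $1-z=(\tau/\beta)^{1/(n-1)}w$ gives
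\begin{equation}
\label{eq:mean}
\int_0^1G_{n-1,\tau}=\frac{B\tau}{n\tau-1}\left(\frac\tau\beta\right)^{1/(n-1)}\frac{2(n-1)^2}{n(2n-1)}.
\end{equation}
Its logarithmic derivative is $\frac{n(\tau-1)}{(n-1)\tau(n\tau-1)}$, so it is strictly increasing on $[1,\tau^*]$. Both $G_{n-1,\tau}$ and $x^*$ vanish on $[0,z^*]$. On $(z^*,1]$, their ratio is a constant multiple of
\[
\left[1-\frac{\tau^*-\tau}{\tau^*-\beta(1-z)^{n-1}}\right]_+^2,
\]
which is nondecreasing. Thus $x^*-G_{n-1,\tau}$ changes sign at most once, from positive to negative. Its integral over $[0,1]$ is nonnegative, and hence so is its integral over each $[0,y]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:small}.]
For $n=2$, $H$ is strictly convex. For $n=3$,
\[
H'(z)/(4\theta)=d_2(1-z)(2z-z^2-p)-d_1z(p-z^2).
\]
This is negative on $(0,z^*)$ and positive on $(\sqrt p,1)$. In between, the ratio $\frac{(1-z)(2z-z^2-p)}{z(p-z^2)}$ has logarithmic derivative
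\[
\frac{2(1-z)}{2z-z^2-p}+\frac{2z}{p-z^2}-\frac1{z(1-z)}>0,
\]
because the first two denominators are positive and sum to $2z(1-z)$. In both cases $H$ has no interior local maximum, and Lemma \ref{lem:eq}(b) applies.

Let $n=4$, and suppose that $a,b$ are as in Lemma \ref{lem:eq}(c).

\emph{Step 1: reduction to three inequalities.} Put $y_r=\Phi_r(b)-p$, so that $y_1<y_2<y_3$, and
\[
\bar b=1-b,\quad h=b-a,\quad \eta=h/b\in(0,1],\quad \rho=b/\bar b,\quad \zeta=\eta\rho,\quad D_r=h\Phi_r'(b).
\]
The condition $H'(b)=0$ reads $\sum_rd_rD_ry_r=0$. It forces $y_1\le0$, so $b^3<\frac12$, $\bar b>\frac15$ and $\rho<4$.

We have $(D_1,D_2,D_3)=3h(b^2,2b\bar b,\bar b^2)$ and $h\Phi_r'(b-h\xi)=D_r(1+i_r\xi)(1+j_r\xi)$, where $(i_r,j_r)$ equals $(-\eta,-\eta)$, $(-\eta,\zeta)$, $(\zeta,\zeta)$ for $r=1,2,3$. Integrating gives $\Phi_r(b)-\Phi_r(a)=D_rA_r$ and $\Phi_r(b)-\bar\Phi_r(a,b)=D_rM_r$, with
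\[
A_r=1+\frac{i_r+j_r}2+\frac{i_rj_r}3,\qquad M_r=\frac12+\frac{i_r+j_r}6+\frac{i_rj_r}{12}.
\]
Set $w=(1+9\eta)/4$, $\kappa=4-w>1$, $K_r=A_r-\kappa M_r$ and $W_r=A_r^2-\kappa M_r^2$. By \eqref{eq:pool},
\begin{equation}
\label{eq:contra}
0\le[\bar H(a,b)-H(a)]+(\kappa-1)[\bar H(a,b)-H(b)]=\theta\sum_rd_rD_r(2y_rK_r-D_rW_r).
\end{equation}
We obtain a contradiction if some $\lambda$ satisfies $2y_r(K_r-\lambda)<D_rW_r$ for every $r$. If all $W_r>0$, such a $\lambda$ exists provided that, whenever $y_r<0<y_l$,
\[
K_l-K_r<\frac{D_rW_r}{2|y_r|}+\frac{D_lW_l}{2y_l}.
\]
By the Cauchy--Schwarz inequality, it suffices that $2(y_l-y_r)(K_l-K_r)<(\sqrt{D_rW_r}+\sqrt{D_lW_l})^2$ for all $r<l$. Here $y_2-y_1=3b^2\bar b$, $y_3-y_2=3b\bar b^2$, and
\[
K_2-K_1=\frac h{b\bar b}\left(\frac{w-1}6-\frac{\eta w}{12}\right),\qquad K_3-K_2=\frac h{b\bar b}\left(\frac{w-1}6+\frac{\zeta w}{12}\right).
\]
It is therefore enough to show that all $W_r>0$ and
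\begin{align}
\frac{17\eta-6-9\eta^2}{24}&<2\bar bW_2,\label{eq:12}\\
\frac{3\eta-1}4+\frac{\zeta w}6&<\bar bW_3,\label{eq:23}\\
R:=\frac{3\eta-1}2+\frac{\eta(\rho-1)(1+9\eta)}{24}&<\big(b\sqrt{W_1}+\bar b\sqrt{W_3}\big)^2.\label{eq:13}
\end{align}

\emph{Step 2: lower bounds on $W_r$.} Expansion gives
\[
576W_1=36(1-\eta)^3+\eta^3(24-23\eta+9\eta^2).
\]
For $\eta\le\frac34$, this is at least $36(1-\eta)^3+11.8\eta^3\ge(36^{-1/2}+11.8^{-1/2})^{-2}>4.7$. For $\eta\ge\frac34$, the second term is increasing and exceeds $4.9$. Hence $W_1>0.09^2$. Next,
\begin{align*}
144W_2&=9+\eta(27-33\eta+9\eta^2)+(2-\eta)(27-6\eta-9\eta^2)\zeta\\
&\quad+[4(3-2\eta)^2-\kappa(2-\eta)^2]\zeta^2\ \ge\ 9+12(2-\eta)\zeta .
\end{align*}
Finally, $W_3=Z+wM_3^2$, where $M_3=(6+4\zeta+\zeta^2)/12$ and $Z=\zeta(24+32\zeta+16\zeta^2+3\zeta^3)/36$. We claim that
\begin{equation}
\label{eq:W3}
W_3\ge\frac w4+\frac{2+w}3\zeta+\frac89\zeta^2,\qquad \sqrt{W_3}\ge\frac{\sqrt w}2+0.93\zeta+0.27\zeta^2 .
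\end{equation}
The first bound drops nonnegative terms. For the second, the Cauchy--Schwarz inequality gives $\sqrt{W_3}\ge\sqrt w/2+[Z(1-1/(4M_3^2))]^{1/2}$. So we need the polynomial
\[
(24+32\zeta+16\zeta^2+3\zeta^3)(48+28\zeta+8\zeta^2+\zeta^3)-36(0.93+0.27\zeta)^2(6+4\zeta+\zeta^2)^2
\]
to be nonnegative for $\zeta\ge0$. Coefficient by coefficient, it is at least
\[
31+\zeta(62-10\zeta^2+0.9\zeta^4)+\zeta^2(21-5.3\zeta^2+0.37\zeta^4),
\]
and both quadratics in $\zeta^2$ have negative discriminant.

\emph{Step 3: inequalities \eqref{eq:12} and \eqref{eq:23}.} The left side of \eqref{eq:12} is negative for $\eta\le\frac49$ and never exceeds $\frac{73}{864}<\frac19$. For $\eta\ge\frac49$, we have $144W_2\ge9+8\rho>8/\bar b$, so $2\bar bW_2>\frac19$.

The left side of \eqref{eq:23} is negative for $\eta<\frac1{12}$, because $\zeta<4\eta$. For $\eta\ge\frac1{12}$, its product with $1/\bar b=1+\zeta/\eta$ is
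\[
\frac{w-1}3+\left(\frac w6+\frac{3\eta-1}{4\eta}\right)\zeta+\frac w{6\eta}\zeta^2<\frac w4+\left(\frac w6+\frac12\right)\zeta+\frac78\zeta^2\le W_3 .
\]

\emph{Step 4: inequality \eqref{eq:13}.} If $\eta\le\frac14$, then $R<0$, because $\rho<4$. For $\eta\in[\frac14,1]$, concavity and the endpoint values give $\sqrt w/2\ge0.337+0.453\eta$. Let $S=b\sqrt{W_1}+\bar b\sqrt{W_3}$. Using \eqref{eq:W3}, $\bar b\zeta=\eta(1-\bar b)$ and $\bar b\zeta^2=\eta^2(\rho-1+\bar b)$,
\[
S\ge0.09+0.93\eta+0.27\eta^2(\rho-1)+\bar bJ,\qquad J=0.247-0.477\eta+0.27\eta^2>0.036 .
\]
Since $S^2\ge1.6S-0.64$,
\[
S^2-R\ge0.004-0.012\eta+(\rho-1)C+1.6\bar bJ,\qquad C=0.057\eta^2-\eta/24<0.016 .
\]
If $C\le0$, we use $\rho<4$ and $\bar b>\frac15$. The right side is then at least $0.08304-0.28964\eta+0.2574\eta^2$, which has negative discriminant. If $C>0$ and $\rho\ge1$, it exceeds $-0.008+0.32\cdot0.036>0$. If $C>0$ and $\rho<1$, then $\bar b>\frac12$ and it exceeds $-0.024+0.8\cdot0.036>0$. This proves \eqref{eq:13} and contradicts \eqref{eq:contra}.
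\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:con}.]
On $[b,1]$, both $\Phi_1$ and $\Phi_{n-1}$ are at least $p$, so $H$ is strictly increasing there. The proposed $x(\cdot)$ is thus a quantile function. Each expenditure $y\in[0,H(a)]\cup(H(b),H(1)]$ yields benefit $y$. So does $y=H(b)$, because $\bar H(a,b)=H(b)$. Expenditures in $(H(a),H(b))$ yield benefit $H(a)$, and those above $H(1)$ yield benefit $H(1)$. All prescribed actions therefore give utility zero, and no action gives more.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:five}.]
First take $z_0=a=z^*$ in \eqref{eq:eps}, so that $\Phi_{n-1}(a)=p$. Let
\[
y=\Phi_{n-1}(b)-p>0,\qquad A=\frac{\bar\Phi_{n-1}(a,b)-p}y,\qquad C=1-\frac{\bar\Phi_1(a,b)}p .
\]
Then $A,C\in(0,1)$, $\varepsilon=y^2(1-A^2)/(pC)^2>0$, and
\[
\frac{\bar H(a,b)-H(a)}{\theta d}\ge y^2A^2-\varepsilon p^2(1-C^2)=\frac{y^2}{C^2}(A^2+C^2-1).
\]
Direct integration gives $A\ge1-\frac{1-a}{n(b-a)}$ and $C\ge1-\frac b{n(b-a)}$. Concavity of $\Phi_{n-1}$ also gives $A\ge\frac12$.

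If $n\ge5$ and $\theta\ge2$, then $p\in[\frac14,\frac12)$, so $a<0.16$ and $b>0.7$. Hence $A>0.688$ and $C>0.74$. If $n\ge9$, note that $a/p$ increases and $b/p$ decreases in $p$, so $a/b\le2^{1/(n-1)}-1<0.1$. Hence $C>0.87$. In both cases $A^2+C^2>1$, so $H(a)<H(b)$.

The strict inequalities persist when $z_0=a$ is slightly below $z^*$. There $t\ge0$, since $\Phi_1(z_0)\le\Phi_{n-1}(z_0)<p$. Lemma \ref{lem:con} gives an equilibrium with $\Pr[X>0]=1-a>\mu^*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lim}.]
(a) Substituting $w=(1-z)^{n-1}/s^*$,
\[
\E[q(X^*)]=\mu^*q(v_1^*)+\frac{\mu^*}{n-1}\int_0^1\big[q(v_1^*(1-w)^2)-q(v_1^*)\big]w^{1/(n-1)}\frac{\dd w}w .
\]
Here $v_1^*=1+1/(n\tau^*)+o(1/n)$ and $\mu^*=1+(\ln s^*)/n+o(1/n)$. By concavity, the bracket is at most $2wq(v_1^*)$ in absolute value. Dominated convergence gives the claim.

(b) Both $a$ and $1-b$ are $O(1/n)$. Also $1-\bar\Phi_{n-1}(a,b)=s_1/n+o(1/n)$, $\bar\Phi_1(a,b)=O(1/n)$, and both $\Phi_1(a)$ and $1-\Phi_{n-1}(b)$ are $o(1/n)$. Writing $\tau_0=\tau(s_0)$, we obtain
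\[
\varepsilon=\frac{2\beta s_1}{mn}+o(1/n),\qquad t=\tau_0-1+o(1/n),\qquad d\tau_0=1+\frac1{n\tau_0}+o(1/n).
\]
For large $n$, we have $\varepsilon>0$ and $t\ge\tau_0-1\ge0$. Moreover,
\[
H(b)=\bar H(a,b)=1+\frac{1-2\beta s_1}{n\tau_0}+o(1/n),\qquad H(1)=1+O(1/n).
\]
On $[z_0,a]$, with $s=(1-z)^{n-1}$, we have $H\to1-\tau(s)/\tau_0$ uniformly. Thus $H(a)<H(b)$ for large $n$. If $z_0<a$, then on $[z_0,a]$ the derivative of $\psi(\Phi_{n-1})$ is at least $2\theta(s^*-s_0)(n-1)s_1$, while that of $\psi(\Phi_1)$ tends to zero uniformly. So $H$ is strictly increasing there, and Lemma \ref{lem:con} applies.

The intervals $(0,z_0)$, $(z_0,a)$ and $(a,b)$ contribute, in that order, the three terms of $L(s_0,s_1)$ to the limit of $n\int_0^1[q(x(z))-q(1)]\dd z$. The interval $(b,1)$ contributes $O(1/n)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gain}.]
The function $g$ is not convex. It is locally Lipschitz on $(0,\infty)$, and its right derivative $g'_+(y)=2yq'_+(y^2)$ is right-continuous and lower semicontinuous. Choose $0<y_1<y_2$ with $g'_+(y_1)>g'_+(y_2)$. Let $Y$ minimize $g'_+$ on $[y_1,y_2]$, so that $Y>y_1$, and set $\bar w=1-y_1/Y$. With $g'_+$ in place of $g'$, the bracket in \eqref{eq:gain} equals $\int_{Y-wY}^Y[g'_+(y)-g'_+(Y)]\dd y$. It is nonnegative for $w\le\bar w$ and strictly positive near $\bar w$, so the integral in \eqref{eq:gain} is strictly positive. By dominated convergence, that integral is right-continuous in $Y$. We may therefore move $Y$ slightly to the right, to a point where $g$ is differentiable.
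\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:upper}.]
If $z_0\ge z^*$, apply Proposition \ref{prop:main} and Lemma \ref{lem:lim}(a) to $q(x)=\sqrt x$, for which $L(s^*,0)=\ln s^*-f(s^*)/2$. Suppose now that $z_0<z^*$. Then $z_0<\frac12$, $nz_0\le2$ and $nz_0=-\ln s+o(1)$.

\emph{Step 1: reduction to one rank.} Take $t_r,\tau_r,\alpha_r$ from Lemma \ref{lem:env} and write $\tau=\tau(s)$. Since $\Phi_r(z_0)\le\Phi_{n-1}(z_0)<p$, we have $\tau_r\le\tau$. Define
\[
S_r=1-P_r,\qquad \ell=1-\frac\beta\tau S_{n-1},\qquad x_r=\frac{n[\psi(P_r)+t_r]}{r+nt_r},\qquad T_r=\frac{n\tau_r}{r+nt_r}\in\left[1,\frac nr\right].
\]
Almost everywhere on $(z_0,1)$, Lemma \ref{lem:env} gives $0<x\le\sum_r\alpha_rx_r$ and $x_r\le T_r[1-\beta S_r/\tau_r]_+^2$. Since $1-\beta S_r/\tau_r\le\min\{\ell,P_r\}$, it follows that $\ell>0$ and
\begin{equation}
\label{eq:xr}
x_r\le T_r\,\ell\min\{\ell,P_r\}.
\end{equation}
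The inequality $2\sqrt x\le\ell+x/\ell$ gives $2\E[\sqrt X]\le\int_{z_0}^1\ell+\sum_r\alpha_rA_r$, where $A_r=\int_{z_0}^1x_r/\ell$. Let $s'=n\int_{z_0}^1S_{n-1}=(1-z_0)^n=s+o(1)$. Then $n(1-\int_{z_0}^1\ell)=nz_0+\beta s'/\tau$. It therefore suffices to show, for large $n$ and all $r$, that
\begin{equation}
\label{eq:goal}
n(1-A_r)\ge M:=nz_0+\frac{\beta s'-1}\tau .
\end{equation}
For large $n$ we have $0<M\le2+\beta$, because $\beta s\ge\tau^*>1$.

Let $Y_r=n\int_0^1P_rS_r$ and $N_r=\theta Y_r-n\int_0^{z_0}[1-\psi(\Phi_r)]$. From $\int_0^1P_r=r/n$,
\begin{equation}
\label{eq:acct}
n\left(1-\int_{z_0}^1x_r\right)=T_r\left(nz_0+\frac{N_r}{\tau_r}\right).
\end{equation}
Jensen's inequality gives $Y_r\ge nrU_r$, where $U_r=\frac1r\int_0^1\Phi_r(1-\Phi_r)$. By \eqref{eq:rank} with $Q(P)=P^2$, $U_r$ is nonincreasing in $r$. For fixed $k$, $1-\Phi_{n-k}(y/n)$ converges to $\pi_k(y)=\Pr[{\rm Poisson}(y)<k]$, with a uniform exponential tail bound. Hence
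\[
n^2U_{n-k}\to I_k:=\int_0^\infty\pi_k(1-\pi_k)=k\binom{2k}k4^{-k},
\]
which is half the mean absolute difference of two independent ${\rm Gamma}(k,1)$ variables. The sequence $I_k$ increases to infinity, with $I_1=\frac12$ and $I_4=\frac{35}{32}$.

\emph{Step 2: ranks far from the bottom.} We use $\psi(P)\ge-\theta P$, $\int_0^{z_0}\Phi_r\le z_0r/n$ and $(1-z_0)\Phi_r(z_0)\le r/n$. They give $n\tau_rz_0+N_r\ge\theta r(nU_r-z_0)$ and $nt_r\le2\theta r$. Thus \eqref{eq:acct} is at least $\theta(n^2U_r-2)/(1+2\theta)$ whenever this number is positive. Since $P_r$ is nondecreasing and $S_{n-1}$ is nonincreasing, \eqref{eq:xr} and Chebyshev's integral inequality give
\[
n\int_{z_0}^1x_r\left(\frac1\ell-1\right)\le nT_r\beta\int_0^1P_rS_{n-1}\le nT_r\beta\cdot\frac rn\cdot\frac1n\le\beta .
\]
Fix $k_0$ with $\theta(I_{k_0}-2)/(1+2\theta)>2+2\beta$. For large $n$, \eqref{eq:goal} then holds for all $r\le n-k_0$.

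\emph{Step 3: ranks $r=n-k$ with $k<k_0$.} We first show that $Y_r\ge Y_{n-1}$ for large $n$. If $k\ge4$, this follows from $Y_{n-1}\le1<I_k$. If $k\in\{2,3\}$, the inequality $u^2-v^2\le\frac43(u-\frac v2)^2$ and Jensen's inequality give
\[
Y_r-Y_{n-1}=k-1-n\int_0^1(S_r^2-S_{n-1}^2)\ge k-1-\frac43\int_0^\infty\Big(\pi_k-\frac{\pi_1}2\Big)^2-o(1).
\]
The last integral equals $\frac58$ for $k=2$ and $\frac{21}{16}$ for $k=3$, so the bound is eventually positive.

On $[0,z_0]$ we have $\Phi_r\le\Phi_{n-1}<p$, and so $\psi(\Phi_r)\ge\psi(\Phi_{n-1})$. Hence, for large $n$,
\[
N_r\ge N_{n-1}\ge\theta\Big(s-\frac{s^2}2\Big)-(1-s)-o(1)\ge\frac{3\theta}8-p-o(1)>0 .
\]
Combining \eqref{eq:xr}, \eqref{eq:acct} and $\tau_r\le\tau$,
\[
n(1-A_r)\ge T_r\left[nz_0+\frac{N_{n-1}}\tau-n\int_{z_0}^1\ell(1-\ell)\right].
\]
With $Z=n\int_{z_0}^1S_{n-1}^2$, we have $N_{n-1}=2\beta s'-1-\theta Z$ and $n\int_{z_0}^1\ell(1-\ell)=\beta s'/\tau-\beta^2Z/\tau^2$. The bracket therefore equals $M+(\beta^2-\theta\tau)Z/\tau^2\ge M>0$. Since $T_r\ge1$, this proves \eqref{eq:goal}. All thresholds for $n$ depend only on $\theta$.
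\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}(iii).]
Every equilibrium has $\E[X]\le\E[X^*]\le v_1^*$, by Proposition \ref{prop:main} with linear cost. Thus $V_n(c)\le q(v_1^*)$ by Jensen's inequality. Concavity also gives $q(X^*)\ge q(v_1^*)X^*/v_1^*$. By \eqref{eq:mean},
\[
\Gamma_n\ge\frac{\E[X^*]}{v_1^*}=\frac{2(n-1)^2}{n(2n-1)}\mu^*=1-\frac{\frac32-\ln s^*}n+o(1/n).
\]

For the reverse bound, note that $\Gamma_n$ does not depend on $B$, and take $B=n$. Lemma \ref{lem:lim}(b) with $s_0=s_1=1$ gives equilibria in which $X\ge y_n$ almost surely, where $y_n=H(b)\to1$. Taking $q(x)=\min\{x,y_n\}+\delta x$ and letting $\delta\downarrow0$ gives $\Gamma_n\le\E[\min\{X^*/y_n,1\}]$. Therefore
\[
n(1-\Gamma_n)\ge nz^*+\frac{n\mu^*}{n-1}\int_0^1\left[1-\frac{v_1^*}{y_n}(1-w)^2\right]_+w^{1/(n-1)}\frac{\dd w}w .
\]
By Fatou's lemma, the lower limit is at least $-\ln s^*+\int_0^1(2-w)\dd w=\frac32+\ln\frac{2\theta}{1+\theta}$.
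\end{proof}

\end{document}
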